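# Khintchine-type theorems on manifolds with restrictions on derivatives

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We study when almost every point of a nondegenerate manifold admits infinitely many integer linear forms that are small together with their derivatives. Both the convergence and the divergence case are treated. The proofs use quantitative nondivergence and a count of lattice points. One borderline case also needs effective equidistribution.

**Notation.** Let $U\subset\mathbb R^d$ be open and let $\mathbf f:U\to\mathbb R^n$ be smooth, meaning $C^\infty$. We write $\mathbf f$ as a row. For a column $\mathbf a=(p,\mathbf q)\in\mathbb R\times\mathbb R^n$ put
$$F_{\mathbf a}(x)=p+\mathbf f(x)\mathbf q .$$
The map $\mathbf f$ is *nondegenerate at $x$* if its partial derivatives of positive order at $x$ span $\mathbb R^n$. It is *nondegenerate* if this holds almost everywhere.

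The symbol $\|\cdot\|$ denotes the supremum norm, $|E|$ the Lebesgue measure of $E$, and $\lambda(\Lambda)$ the least norm of a nonzero vector of a lattice $\Lambda$. Approximating functions are positive, measurable and defined on $[1,\infty)$. Such a function is *regularly varying of index $\tau$* if $\psi(ch)/\psi(h)\to c^\tau$ as $h\to\infty$ for each $c>0$. The convergence is then locally uniform in $c$, and $\psi(h)=h^{\tau+o(1)}$.

Consider a system of inequalities in $x$ and $\mathbf a$, and the set of $x\in U$ for which it has infinitely many integer solutions with $\mathbf q\ne0$. We say that the system is *governed* by a series if this set is null when the series converges and has full measure when it diverges.

**Diophantine approximation on manifolds.** Kleinbock and Margulis [KM] proved that nondegenerate manifolds are extremal. The exact criterion is the following. Its convergence half is due to Bernik, Kleinbock and Margulis [BKM] and to Beresnevich [Be1], and its divergence half to all four authors [BBKM].

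**Theorem A.** *If $\mathbf f$ is nondegenerate and $\psi$ is non-increasing, then the inequality $|F_{\mathbf a}(x)|<\psi(\|\mathbf q\|)$ is governed by $\sum h^{n-1}\psi(h)$.*

For simultaneous approximation see [Be2, BY]. Its weighted and multiplicative versions are studied in [BDY, CSTY, DJ].

In [BKM, §8.3] the authors ask for optimal conditions when the gradient is restricted too. For functions of the height their system reads
$$|F_{\mathbf a}(x)|<\psi_0(\|\mathbf q\|),\qquad \|\nabla F_{\mathbf a}(x)\|<\psi_1(\|\mathbf q\|).\tag{1.1}$$

They prove a finiteness result for power functions, with a loss of $\varepsilon$ in the exponent. Budarina [Bu] obtained Khintchine-type results for (1.1) in the case of polynomials in one variable, in restricted ranges of $\psi_1$. Beresnevich, Bernik and Götze [BBG] constructed integer polynomials with prescribed sizes of all derivatives at most points. For general manifolds, Beresnevich and Datta have sharpened the measure estimate of [BKM]; see [BD, §1.1]. Their bound with the expected main term has an error that, for $\psi_1\ge1$, is small only when $\psi_0(h)$ is below $h^{1-n}$.

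**Main results and the structure of the paper.** Our first theorem applies to manifolds of any dimension.

**Theorem 1.1.** *Let $d<n$ and let $\mathbf f:U\to\mathbb R^n$ be a smooth nondegenerate immersion. Suppose that $\psi_0(h)$ and $\psi_1(h)/h$ are non-increasing, that $\psi_1$ is non-decreasing, and that $h^\eta\le\psi_1(h)\le h$ for some $\eta>0$. Then (1.1) is governed by*
$$\sum_{h\ge1}h^{n-d-1}\psi_0(h)\psi_1(h)^d.\tag{1.2}$$

For $2\le d<n$ the criterion can fail when $\psi_1(h)=h^{-\eta}$, however small $\eta>0$ is (§5.3). For curves one can go much further and restrict all the derivatives:
$$|F^{(i)}_{\mathbf a}(x)|<\psi_i(\|\mathbf q\|),\qquad 0\le i<n.\tag{1.3}$$

**Theorem 1.2.** *Let $\mathbf f$ be a smooth nondegenerate curve in $\mathbb R^n$. Let $\tau_0,\dots,\tau_n\le1$ satisfy*
$$\tau_n=1,\qquad \tau_0+\dots+\tau_n=0,\qquad \tau_0+\dots+\tau_k<0\quad(k<n).$$
*Assume that the largest of the gaps $\tau_{i+1}-\tau_i$ occurs only for $i=j$. For $i\ne j$ let $\psi_i(h)\le h$ be regularly varying of index $\tau_i$. Let $\psi_j$ be any function with $\psi_j(h)/h$ non-increasing. Then (1.3) is governed by $\sum\psi_0(h)\cdots\psi_{n-1}(h)$.*

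For $n\ge2$, system (1.1) corresponds to
$$(\tau_i)=(\gamma-n,\,1-\gamma,\,1,\dots,1),\qquad 0\le\gamma<n,$$
with $\gamma$ as in [BKM, §8.3]. Theorem 1.2 covers every such $\gamma$ except $(n+1)/3$. At that value, for $n=2$, both halves of the criterion fail on suitable conics (§5.4). Among analytic planar curves, conics are the only possible exceptions.

**Theorem 1.3.** *Let $U$ be an interval and $\mathbf f:U\to\mathbb R^2$ an analytic curve on which no nonzero polynomial of degree at most two vanishes. Let $\psi_0,\psi_1$ be regularly varying of indices $-1$ and $0$. Then (1.1) is governed by $\sum\psi_0(h)\psi_1(h)$.*

These results fall short of a complete answer to the question of [BKM]. In particular, the value $\gamma=(n+1)/3$ remains open for $n\ge3$, and only functions of the height are considered.

Theorems 1.1 and 1.2 come from one statement about families of linear forms. Let $g:U\to GL_{n+1}(\mathbb R)$ be smooth, with rows $L_0,\dots,L_n$. Let $\mathcal I$ be a family of nonempty proper subsets of $\{0,\dots,n\}$.

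Call $g$ *$\mathcal I$-nondegenerate at $x_0$* if the following holds. For any linearly independent $\mathbf a_1,\dots,\mathbf a_k\in\mathbb R^{n+1}$ with $1\le k\le n$, one of the minors
$$m_I(x)=\det\big(L_i(x)\mathbf a_r\big)_{i\in I,\,r\le k},\qquad I\in\mathcal I,\ \#I=k,$$
has a nonzero Taylor series at $x_0$. Call a positive vector $\mathbf b=(b_0,\dots,b_n)$ *$(\eta,t)$-admissible* if
$$\prod_{i=0}^n b_i=1,\qquad e^{-t/\eta}\le b_i\le e^{t/\eta},\qquad \prod_{i\in I}b_i\le e^{-\eta t}\quad(I\in\mathcal I).$$

**Theorem 1.4.** *Let $d\le n$, let $g$ be $\mathcal I$-nondegenerate almost everywhere, and assume that $L_s=\partial_sL_0$ for $1\le s\le d$. Write $\partial_sL_i=\sum_k\omega^s_{ik}L_k$. For all large integers $t$ let $\mathbf b=\mathbf b(t)$ be $(\eta,t)$-admissible, with $b_1=\dots=b_d$. Suppose that $R_t=b_0/b_1$ satisfies*
$$R_{t+1}\le e^{-\eta}R_t,\tag{1.4a}$$
$$R_t\,b_k/b_i\le e^{-\eta t}\quad\text{whenever } i\ge1\text{ and }\omega^s_{ik}\not\equiv0\text{ for some }s.\tag{1.4b}$$
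*Given $0<v_t\le1$, consider the system*
$$|L_0(x)\mathbf a|\le v_tb_0,\qquad |L_i(x)\mathbf a|\le b_i\quad(i\ge1),\qquad \mathbf a\in\mathbb Z^{n+1}\setminus\{0\}.\tag{1.5}$$

*(C) If $\sum v_t<\infty$, then for almost every $x$ it is solvable for only finitely many $t$.*

*(D) If $\sum v_t=\infty$, then for almost every $x$ there are infinitely many $t$ for which it has a solution with $|L_i(x)\mathbf a|\ge b_i/3$ for all $i\ge1$.*

Several ideas in the proofs are borrowed.

- Small and large gradients are separated as in [BKM].
- Discarding the points where the lattice degenerates and counting at the others follows [BY].
- The divergence argument is a form of the method of regular systems [BS, BBKM, Be2].
- Wronskians are used as in [BBG], and our nondegeneracy condition is akin to the conditions on subspaces in [ABRS].
- Effective equidistribution was applied to planar curves, for a different flow, in [DJ].

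Section 2 contains the nondivergence estimate. Theorem 1.4 is proved in §3 and Theorem 1.3 in §4. In §5 we deduce Theorems 1.1 and 1.2 and give the counterexamples.

## 2. Admissible boxes and lattices

Put $N=n+1$. We need the following special case of [KM, Theorem 5.2]. Its $(C,\alpha)$-good hypothesis holds for polynomial maps by [BKM, Lemmas 3.1 and 3.2].

**Theorem 2.1.** *Given $d,N,D$ and $0<\rho\le1/N$, there are $C,\alpha>0$ with the following property. Let $B\subset\mathbb R^d$ be a ball. Let $h$ be an $N\times N$ matrix of polynomials of degree at most $D$, invertible on $3^NB$. Suppose that*
$$\sup_B\|h\mathbf a_1\wedge\dots\wedge h\mathbf a_k\|\ge\rho$$
*for all linearly independent $\mathbf a_1,\dots,\mathbf a_k\in\mathbb Z^N$. Then for every $\varepsilon>0$,*
$$|\{x\in B:\lambda(h(x)\mathbb Z^N)\le\varepsilon\}|\le C\varepsilon^\alpha|B|.$$

Write $\Lambda_{\mathbf b}(x)=\operatorname{diag}(\mathbf b)^{-1}g(x)\mathbb Z^N$.

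**Proposition 2.2.** *Let $g$ be $\mathcal I$-nondegenerate at $x_0$ and let $\eta>0$. There are a neighborhood $V$ of $x_0$ and $C,\alpha>0$ such that*
$$|\{x\in B:\lambda(\Lambda_{\mathbf b}(x))\le\varepsilon\}|\le C\varepsilon^\alpha|B|$$
*for every ball $B\subset V$, every real $t\ge t_0(B)$, every $(\eta,t)$-admissible $\mathbf b$ and every $\varepsilon>0$.*

*Proof.* The Grassmannians are compact. Hence there are $l\ge1$, $c>0$ and a neighborhood $V$, relatively compact in $U$, such that
$$\max_{I\in\mathcal I,\ \#I=k}\ \max_{|\beta|\le l}|\partial_\beta m_I(x)|\ge c\,\|\mathbf a_1\wedge\dots\wedge\mathbf a_k\|\tag{2.1}$$
for all $x\in V$, all $k\le n$ and all $\mathbf a_1,\dots,\mathbf a_k$.

Put $r=e^{-\eta t/(2l)}$. Fix $D\ge l$, independent of $t$, with $r^{D+1}\le e^{-3t/\eta}$. For large $t$, cover $B$ by balls $B'$ of radius $r$, centered in $B$, of total measure $\ll_d|B|$.

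Let $\tilde g$ be the Taylor polynomial of $g$ of degree $D$ at the center of $B'$, and put $h=\operatorname{diag}(\mathbf b)^{-1}\tilde g$. On $3^NB'$ the matrix $\tilde g$ is invertible, and
$$\operatorname{diag}(\mathbf b)^{-1}g\tilde g^{-1}\operatorname{diag}(\mathbf b)=\mathrm{Id}+O(e^{-t/\eta}).$$
So $\lambda(\Lambda_{\mathbf b}(x))\le\varepsilon$ implies $\lambda(h(x)\mathbb Z^N)\le2\varepsilon$.

Take $k\le n$ independent integer vectors. The minors $\tilde m_I$ formed with $\tilde g$ are polynomials of bounded degree. At the center of $B'$ their derivatives of order at most $l$ agree with those of $m_I$. By (2.1), some $I\in\mathcal I$ has $\sup_{B'}|\tilde m_I|\gg r^l$. The $I$-th coordinate of $h\mathbf a_1\wedge\dots\wedge h\mathbf a_k$ is $\tilde m_I/\prod_{i\in I}b_i$, and its supremum on $B'$ is therefore $\gg r^le^{\eta t}\ge1$.

For $k=N$ we have $|\det h|=|\det\tilde g|\gg1$. Now apply Theorem 2.1 on each $B'$ and add the estimates. ∎

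For $M\ge1$ set
$$\mathbf b^M=M^{-1/N}(Mb_0,b_1,\dots,b_n),\qquad \Lambda^M(x)=\operatorname{diag}(Mb_0,b_1,\dots,b_n)^{-1}g(x)\mathbb Z^N .$$
For $x\in V$, the lattice $\Lambda^M(x)=M^{-1/N}\Lambda_{\mathbf b^M}(x)$ has covolume $\asymp1/M$.

**Lemma 2.3.** *Let $x\in V$ and $\lambda(\Lambda_{\mathbf b^M}(x))>\varepsilon$, and put $w=M^{-1/N}\varepsilon^{-n}$. Then every point of $\mathbb R^N$ is within $O(w)$ of $\Lambda^M(x)$. A box $P$ with all sides $\gg w$ contains $\ll M|P|$ points of $\Lambda^M(x)$.*

*Proof.* By Minkowski's second theorem, the last minimum of $\Lambda_{\mathbf b^M}(x)$ is $\ll\varepsilon^{-n}$. Thus $\Lambda^M(x)$ has a fundamental parallelepiped of diameter $\ll w$. Both claims follow by tiling $\mathbb R^N$ with its translates. ∎

## 3. Proof of Theorem 1.4

It is enough to work near a point where $g$ is $\mathcal I$-nondegenerate. Take $V,C,\alpha$ from Proposition 2.2 with $\eta/2$ in place of $\eta$, and fix a ball $B$ with $2B\subset V$. Throughout, $t$ is large in terms of $B$, but implied constants do not depend on $B$.

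If the entries of $\mathbf b(t)$ are multiplied by factors $t^{O(1)}$ with product one, the resulting vector is $(\eta/2,t)$-admissible. So Proposition 2.2 applies to it.

For $1\le M\le t^{O(1)}$ and $\mathbf a\in\mathbb Z^N$ put
$$\rho=MR_t,\qquad \mathbf y(x)=\operatorname{diag}(Mb_0,b_1,\dots,b_n)^{-1}g(x)\mathbf a\in\Lambda^M(x).$$
By (1.4a), $\rho$ tends to zero as $t\to\infty$.

**Lemma 3.1.** *We have $\rho\,\partial_sy_0=y_s$ for $1\le s\le d$. If $x_*\in B$ and $\|x-x_*\|\le\rho$, then*
$$\|\mathbf y(x)\|\asymp\|\mathbf y(x_*)\|,\qquad |y_i(x)-y_i(x_*)|\le e^{-\eta t/2}\|\mathbf y(x_*)\|\quad(i\ge1).$$

*Proof.* The identity restates $\partial_sL_0=L_s$. For $i\ge1$, condition (1.4b) gives
$$|\rho\,\partial_sy_i|\ll M^2e^{-\eta t}\|\mathbf y\|.$$
In particular $\rho\|\partial_s\mathbf y\|\ll\|\mathbf y\|$, and Gronwall's inequality gives the first estimate. Integrating the displayed bound gives the second. ∎

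*Proof of (C).* Let $\theta=t^{-A}$ with $A$ a large constant, and let $M=\theta^{-N^2}$.

**Step 1.** We discard two sets. The first consists of the $x\in B$ for which (1.5) has a solution with $|L_s(x)\mathbf a|\le\theta b_s$ for all $1\le s\le d$. At such a point $\lambda(\Lambda_{\mathbf b'}(x))\le\theta^{d/N}$, where
$$\mathbf b'=\theta^{-d/N}(b_0,\theta b_1,\dots,\theta b_d,b_{d+1},\dots,b_n).$$
The second consists of the $x\in B$ with $\lambda(\Lambda_{\mathbf b^M}(x))\le\theta$.

By Proposition 2.2, both sets have measure $\ll t^{-2}|B|$ if $A$ is large enough. Let $G$ be the rest of $B$. On $G$, Lemma 2.3 applies with $w=\theta$.

**Step 2.** Tile $\mathbb R^d$ by cubes of side $\rho$. Take one of them, $Q$, containing a point $x_*\in G$. Suppose that $\mathbf a$ solves (1.5) at some $x\in Q\cap G$. Then
$$\|\mathbf y(x)\|\le1,\qquad |y_0(x)|\le v_t/M,\qquad \max_{1\le s\le d}|y_s(x)|>\theta.$$

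Put $\mu=\max_{1\le s\le d}|y_s(x_*)|$. By Lemma 3.1, $\|\mathbf y(x_*)\|\ll1$ and $\mu\ge\theta/2$. The same lemma shows that all the numbers $\rho|\partial_sy_0|$ are at most $2\mu$ on $Q$, and that one of them is at least $\mu/2$ throughout $Q$. Therefore
$$|y_0(x_*)|\le v_t/M+2d\mu\ll\mu,\qquad \big|\{z\in Q:|y_0(z)|\le v_t/M\}\big|\le\frac{4v_t}{M\mu}|Q|.$$

**Step 3.** Consider those $\mathbf a$ in Step 2 with $u\le\mu<2u$, where $u$ is a power of two and $\theta\ll u\ll1$. Their vectors $\mathbf y(x_*)$ lie in a box with $d+1$ sides of order $u$ and the other sides of order one. By Lemma 2.3 there are $\ll Mu^{d+1}$ of them. Hence the part of $Q\cap G$ where (1.5) is solvable has measure
$$\ll\sum_uMu^{d+1}\frac{v_t}{Mu}|Q|\ll v_t|Q|.$$

Adding over $Q$, we find that (1.5) is solvable on a subset of $B$ of measure $\ll(v_t+t^{-2})|B|$. The Borel–Cantelli Lemma gives (C). ∎

*Proof of (D).* Choose $\varepsilon$ with $C\varepsilon^\alpha\le1/2$. Then choose a constant $M\ge4$ so large that the distance $O(w)$ in Lemma 2.3 is at most $1/20$. Neither choice depends on $B$. Put $\rho_t=MR_t$. The set
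$$G_t=\{x\in B:\lambda(\Lambda_{\mathbf b^M}(x))>\varepsilon\}$$
has measure at least $|B|/2$.

Tile $\mathbb R^d$ by cubes of side $\rho_t$. In each cube $Q$ meeting $G_t$ choose $x_*\in G_t$. Then choose $\mathbf a\in\mathbb Z^N$ with $\mathbf y(x_*)$ within $1/20$ of $(0,\frac12,\dots,\frac12)$. By Lemma 3.1, on $Q^*=\{\|x-x_*\|\le\rho_t\}$ we have $0.4\le y_i\le0.6$ for all $i\ge1$. Thus $\mathbf a$ is a solution of the required kind at every point of
$$Z_Q=\{x\in Q^*:|y_0(x)|\le v_t/M\}.$$

On $Q^*$ we have $0.4\le\rho_t\partial_1y_0\le0.6$. So each line parallel to the first axis meets $Z_Q$ in an interval of length $\ll v_t\rho_t$.

Suppose that such a line passes within $\rho_t/(6d)$ of $x_*$. Then $|y_0|\le0.15$ at its midpoint in $Q^*$, so $y_0$ takes all values in $[-1/4,1/4]$ on it. In this case the interval has length $\gg v_t\rho_t$. It follows that $|Z_Q|\asymp v_t\rho_t^d$.

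The cubes $Q^*$ have bounded overlap. Hence $E_t=\bigcup_QZ_Q\subset2B$ satisfies $|E_t|\asymp v_t|B|$.

A segment of length $\ell$ parallel to the first axis meets $\ll\ell/\rho_t+1$ of the sets $Z_Q$. Let $t'<t$ and let $r$ be the radius of $B$. On a line in this direction, $E_{t'}\cap E_t$ has length
$$\ll\frac r{\rho_{t'}}\Big(\frac{v_{t'}\rho_{t'}}{\rho_t}+1\Big)v_t\rho_t .$$
By Fubini's theorem and (1.4a),
$$|E_{t'}\cap E_t|\ll\big(v_{t'}v_t+v_te^{-\eta(t-t')}\big)|B|.$$

Since $\sum v_t=\infty$, the second moment form of the Borel–Cantelli Lemma gives $|\limsup E_t|\gg|B|$. The constant is independent of $B$, so Lebesgue's density theorem proves (D). ∎

## 4. Proof of Theorem 1.3

The Wronskian of $1,f_1,f_2$ has only isolated zeros, and we work near a point where it does not vanish. We use the classical Laguerre–Forsyth normal form. After an analytic change of variable and multiplication by a fixed nonvanishing analytic function, the $F_{\mathbf a}$ become the solutions $y_{\mathbf a}$ of an equation
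$$y'''=\omega(x)y.$$
Define $g(x)\mathbf a=(y_{\mathbf a},y_{\mathbf a}',y_{\mathbf a}'')^T$. The determinant of $g$ is constant, and we scale it to be $1$.

Index rows and columns by $0,1,2$, and put $J=E_{01}+E_{12}$. Then $g'=(J+\omega E_{20})g$. Let
$$u_r=\exp(rJ),\qquad a_t=\operatorname{diag}(e^t,1,e^{-t}),\qquad H=SO(y_1^2-2y_0y_2)^\circ .$$

Let $X=SL_3(\mathbb R)/SL_3(\mathbb Z)$, with invariant probability measure $\nu$ and a metric induced by a right-invariant Riemannian metric. For $\varphi\in C_c^\infty(X)$, let $\mathcal S(\varphi)$ be the supremum of $\lambda(\Lambda)^{-A}|D\varphi(\Lambda)|$ over $\Lambda\in X$ and over monomials $D$ of degree at most $A$ in a fixed basis of the Lie algebra. Here $A$ is a large absolute constant.

We use the equidistribution theorem of Lindenstrauss, Mohammadi, Wang and Yang in the following weakened form.

**Theorem 4.1** [LMWY, Theorem 1.1]. *There are $A,\kappa_0>0$ with the following property. If $\Lambda\in X$, $R\ge A\lambda(\Lambda)^{-A}$ and $T\ge R^A$, then at least one of these holds:*

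*(i) for every $\varphi\in C_c^\infty(X)$,*
$$\Big|\int_0^1\varphi(a_{\log T}u_r\Lambda)\,dr-\int\varphi\,d\nu\Big|\ll\mathcal S(\varphi)R^{-\kappa_0};$$

*(ii) $\Lambda$ is within $R^A(\log T)^AT^{-1}$ of a periodic $H$-orbit of volume at most $R$.*

We also use the comparison of volume and discriminant in [EMV, Proposition 17.1]. If $Hg_1\mathbb Z^3$ is periodic of volume at most $R$, then the lattice $\mathfrak h\cap g_1\mathfrak{sl}_3(\mathbb Z)g_1^{-1}$ has covolume $\ll R^{O(1)}$ in $\mathfrak h=\operatorname{Lie}H$.

**Proposition 4.2.** *There are an interval $B$ around the chosen point and $\kappa>0$ such that, for all intervals $B'\subset B$ and all large $t$,*
$$\int_{B'}\varphi(a_tg(x)\mathbb Z^3)\,dx=|B'|\int\varphi\,d\nu+O\big(\mathcal S(\varphi)e^{-\kappa t}\big).$$

*Proof.* **Step 1.** The matrix
$$P(r)=a_{t/2}\,g(x+re^{-t/2})\,g(x)^{-1}a_{-t/2}$$
satisfies $P(0)=\mathrm{Id}$ and $P'=(J+O(e^{-3t/2}))P$. Thus $P(r)=(\mathrm{Id}+O(e^{-3t/2}))u_r$ for $0\le r\le1$. Conjugation by $a_{t/2}$ expands by at most $e^t$. With $\Lambda_x=a_{t/2}g(x)\mathbb Z^3$, we get
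$$a_tg(x+re^{-t/2})\mathbb Z^3=(\mathrm{Id}+O(e^{-t/2}))\,a_{t/2}u_r\Lambda_x .$$
So the integral in question equals
$$\int_{B'}\int_0^1\varphi(a_{t/2}u_r\Lambda_x)\,dr\,dx+O\big(\mathcal S(\varphi)e^{-t/2}\big).$$

Take $T=e^{t/2}$ and $R=e^{\sigma t}$ with $\sigma>0$ small. It suffices to show that alternative (i) holds for $\Lambda_x$ outside a subset of $B$ of exponentially small measure.

The minors formed from the first one or two rows of $g$ are Wronskians of independent analytic functions. Hence Proposition 2.2 applies to $g$ with $\mathbf b=(e^{-t/2},1,e^{t/2})$. After discarding a set of exponentially small measure we may assume that $R\ge A\lambda(\Lambda_x)^{-A}$. It remains to bound the set of $x$ for which (ii) holds.

**Step 2.** In case (ii) we can write
$$a_{t/2}g(x)\gamma=hg_1,\qquad \gamma\in SL_3(\mathbb Z),\qquad \|h-\mathrm{Id}\|\le e^{-t/3},$$
where $Hg_1\mathbb Z^3$ is periodic of volume at most $R$. By reduction theory we may take $\|g_1^{\pm1}\|\le R^{O(1)}$.

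The lattice $\mathfrak h\cap g_1\mathfrak{sl}_3(\mathbb Z)g_1^{-1}$ has covolume at most $R^{O(1)}$ and first minimum at least $R^{-O(1)}$. So $g_1^{-1}\mathfrak hg_1$ is spanned by integer matrices $Y_1,Y_2,Y_3$ of size $R^{O(1)}$.

The equations $Y_iS+SY_i^T=0$ cut out a line in the space of symmetric matrices. By Cramer's rule this line contains a nonzero integer matrix $S_1$ of size $R^{O(1)}$, and $g_1S_1g_1^T$ is fixed by $H$. Put $S=\gamma S_1\gamma^T$. Then
$$a_{t/2}\,g(x)Sg(x)^Ta_{t/2}$$
has norm at most $R^{O(1)}$ and lies within $R^{O(1)}e^{-t/3}$ of the $H$-fixed line.

**Step 3.** Write $g(x)Sg(x)^T=(m_{ik})$ and consider the six independent linear forms in $S$
$$(\ell_0,\dots,\ell_5)=(m_{00},\ m_{01},\ m_{11}+m_{02},\ m_{12},\ m_{22},\ m_{11}).$$
The first five of these expressions vanish on the $H$-fixed line. Step 2 therefore gives
$$|\ell_i|\le R^{O(1)}e^{-t/3}e^{(i-2)t/2}\quad(0\le i\le4),\qquad|\ell_5|\le R^{O(1)}.\tag{4.1}$$

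Differentiation in $x$ yields
$$\ell_0'=2\ell_1,\qquad\ell_1'=\ell_2,\qquad\ell_2'=3\ell_3+\omega\ell_0,\qquad\ell_3'=\ell_4+\omega\ell_1 .$$
Consequently, for $k\le5$, the minor of $\ell_0,\dots,\ell_{k-1}$ on $k$ independent symmetric matrices is a nonzero constant times the Wronskian of the $k$ corresponding functions $\ell_0$. Up to a common nonvanishing factor, these functions are independent polynomials of degree at most two evaluated on the curve. By hypothesis they are linearly independent, so their Wronskian is not identically zero.

Thus the $6\times6$ matrix with rows $\ell_i$ is $\mathcal I$-nondegenerate, where $\mathcal I$ consists of the proper initial segments of $\{0,\dots,5\}$. The vector
$$b_i=e^{(i-2)t/2-t/10}\quad(0\le i\le4),\qquad b_5=e^{t/2}$$
is $(1/2,t)$-admissible. For small $\sigma$, (4.1) implies $|\ell_i|\le e^{-t/5}b_i$ for all $i$. By Proposition 2.2 this happens on a set of measure $\ll e^{-\alpha t/5}$. ∎

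*Proof of Theorem 1.3.* For $c>0$ let
$$\Omega(c)=\{\mathbf y\in\mathbb R^3:\ |y_2|\ge1,\ |y_0|<c\psi_0(|y_2|),\ |y_1|<c\psi_1(|y_2|)\}.$$
Let $W(c)$ be the set of $x\in B$ for which $g(x)\mathbb Z^3$ has points in $\Omega(c)$ with arbitrarily large $|y_2|$.

Large solutions of either problem satisfy $|y_2|\asymp\|\mathbf q\|$, and $\psi_0=o(\psi_1)$. By regular variation, the set in the theorem lies between $W(c_1)$ and $W(c_2)$ for suitable constants. So it suffices to prove the dichotomy for every $W(c)$.

Fix a small $\theta>0$ and put $T_k=(1+\theta)^k$. Let $\Omega_k$ be the part of $\Omega(c)$ where $T_k\le\log|y_2|<T_{k+1}$, and let $V_k$ be its volume. We consider only large $k$. Then $\sum V_k$ converges exactly when $\sum\psi_0\psi_1$ does. Define
$$\mathcal A_k=\{\Lambda\in X:\ \Lambda\cap a_{T_k}\Omega_k\ne\emptyset,\ \lambda(\Lambda)\ge e^{-\theta T_k}\}.$$

Let $O_k$ be the ball of radius $e^{-4\theta T_k}$ around the identity. Points of $a_{T_k}\Omega_k$ have norm at most $e^{\theta T_k}$, and the bounds imposed on their first two coordinates are at least $e^{-2\theta T_k}$. Hence $O_ka_{T_k}\Omega_k\subset a_{T_k}\Omega_k^+$, where $\Omega_k^+$ is the part of $\Omega(2c)$ with $T_{k-1}\le\log|y_2|<T_{k+2}$. Siegel's mean value formula gives
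$$\nu(O_k\mathcal A_k)\ll V_{k-1}+V_k+V_{k+1}.\tag{4.2}$$

By the formulas of Siegel and Rogers [R], the number of primitive lattice points in a symmetric set of volume $V_k$ has mean $V_k/\zeta(3)$ and second moment $O(V_k^2+V_k)$. The Cauchy–Schwarz inequality gives
$$\nu(\mathcal A_k)+e^{-3\theta T_k}\gg\min(1,V_k).\tag{4.3}$$

Let $\beta_k$ be a standard bump function of integral one supported in $O_k$. Put
$$\varphi_k=\beta_k*1_{\mathcal A_k},\qquad \varphi_k^+=\beta_k*1_{O_k\mathcal A_k}.$$
Both have norm $\mathcal S\ll e^{O(\theta T_k)}$. For small $\theta$, Proposition 4.2 at time $T_k$ applies to them with error $O(e^{-\kappa T_k/2})$.

Suppose that $\sum V_k<\infty$. Since $\varphi_k^+\ge1_{\mathcal A_k}$, (4.2) shows that the sets $\{x\in B:a_{T_k}g(x)\mathbb Z^3\in\mathcal A_k\}$ have summable measures. By Proposition 2.2, so do the sets where $\lambda(a_{T_k}g(x)\mathbb Z^3)<e^{-\theta T_k}$. Thus $W(c)$ is null.

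Suppose now that $\sum V_k=\infty$. Put
$$\xi_k(x)=\varphi_k(a_{T_k}g(x)\mathbb Z^3)\in[0,1],\qquad \nu_k=\nu(\mathcal A_k).$$
By (4.3), $\sum\nu_k=\infty$. We have $|\xi_k'|\ll e^{2T_k}$. For $k<l$, integration by parts and Proposition 4.2 give
$$\Big|\int_B(\xi_k-\nu_k)(\xi_l-\nu_l)\,dx\Big|\ll e^{2T_k-\kappa T_l/2}.$$

Choose $k_0$ with $(1+\theta)^{k_0}\ge8/\kappa$. Restrict the indices to a residue class modulo $k_0$ on which $\sum\nu_k$ diverges. The last bounds are then summable over $k<l$, so
$$\int_B\Big(\sum_{k\le K}(\xi_k-\nu_k)\Big)^2dx\ll1+\sum_{k\le K}\nu_k .$$
By Chebyshev's inequality, $\sum\xi_k(x)=\infty$ almost everywhere. If $\xi_k(x)>0$, then $g(x)\mathbb Z^3$ meets $\Omega_k^+$. Hence $W(2c)$ has full measure, and $c$ was arbitrary. ∎

## 5. Completion of the proofs and concluding remarks

**5.1.** *Reduction of Theorem 1.1 to Theorem 1.4.* Put $m=n-d$. Working locally, we may assume that $(f_1,\dots,f_d)$ has invertible Jacobian. Define $g$ by
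$$L_0\mathbf a=F_{\mathbf a},\qquad L_s\mathbf a=\partial_sF_{\mathbf a}\quad(1\le s\le d),\qquad L_i\mathbf a=q_i\quad(d<i\le n).$$
Then $g$ is invertible and $\|\mathbf q\|\asymp\max_{i\ge1}|L_i\mathbf a|$. Let $\mathcal I$ consist of $\{0\}$ and of the proper subsets that contain $0$ and meet $\{1,\dots,d\}$.

We claim that $g$ is $\mathcal I$-nondegenerate at every point $x_0$ where $\mathbf f$ is nondegenerate. Replace all functions by their formal Taylor series at $x_0$. The map $\mathbf a\mapsto F_{\mathbf a}$ remains injective, which settles the case $k=1$.

For $k\ge2$, the span of the series $F_{\mathbf a_r}$ contains nonzero $F,G$ whose lowest homogeneous parts $F_0,G_0$ are not proportional. Since $G_0/F_0$ is a nonconstant rational function, $F_0\partial_sG_0-G_0\partial_sF_0\ne0$ for some $s$. Then $F\partial_sG-G\partial_sF\ne0$ as well. So rows $0$ and $s$ of the matrix $(L_i\mathbf a_r)$ are independent over the fraction field of the ring of power series. This matrix has rank $k$, so these two rows extend to $k$ independent rows. The claim follows.

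Take
$$b_1=\dots=b_d=K=c'\psi_1(e^t),\qquad b_{d+1}=\dots=b_n=T=ce^t,\qquad b_0=K^{-d}T^{-m},$$
with constants $c,c'$ to be chosen. For $I\in\mathcal I$ the product $\prod_{i\in I}b_i$ is the reciprocal of a nonempty product of $K$'s and $T$'s. It is therefore $\ll e^{-\eta t}$.

The numbers $R_t=K^{-d-1}T^{-m}$ satisfy $R_{t+1}\le R_t/e$. The rows $L_i$ with $i>d$ are constant, and for $1\le i\le d$ we have
$$R_tb_k/b_i\ll K^{-d-2}T^{1-m}\ll e^{-\eta t}.$$
So Theorem 1.4 applies, with a smaller $\eta$. By monotonicity, (1.2) converges exactly when $\sum_t\psi_0(e^t)/b_0$ does.

In the convergence case take $c=c'=e$ and $v_t=\psi_0(e^t)/b_0$. A solution of (1.1) with $e^t\le\|\mathbf q\|<e^{t+1}$ then solves (1.5), and we apply (C).

In the divergence case take $v_t=\min\big(1,\psi_0(e^t)/(2b_0)\big)$, with $c$ small and $c'=c/4$. The solutions supplied by (D) have $ce^t/3\le\|\mathbf q\|\le e^t$. Hence
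$$|F_{\mathbf a}(x)|<\psi_0(e^t)\le\psi_0(\|\mathbf q\|),\qquad\|\nabla F_{\mathbf a}(x)\|\le K<\tfrac c3\psi_1(e^t)\le\psi_1(\|\mathbf q\|).\quad∎$$

**5.2.** *Reduction of Theorem 1.2 to Theorem 1.4.* Let $g(x)\mathbf a=(F_{\mathbf a},F_{\mathbf a}',\dots,F_{\mathbf a}^{(n)})^T$, and let $\mathcal I$ consist of the proper initial segments of $\{0,\dots,n\}$.

Linearly independent real formal power series have a nonzero Wronskian. So at a point where $\mathbf f$ is nondegenerate, all the required minors have nonzero Taylor series, and so does $\det g$. In particular $\det g\ne0$ almost everywhere. We work on a small interval where $g$ is invertible. There $\|\mathbf q\|\asymp\max_{1\le i\le n}|F_{\mathbf a}^{(i)}(x)|$.

Put $b_n=ce^t$ and $b_i=c'\psi_i(e^t)$ for $i\ne j,n$. Define $b_j$ by $\prod b_i=1$. Each $b_i$ is a regularly varying function of $e^t$ of index $\tau_i$. Thus $\mathbf b$ is $(\eta,t)$-admissible for some $\eta>0$.

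Apply Theorem 1.4 with rows $j$ and $j+1$ in the roles of $L_0$ and $L_1$, so that $R_t=b_j/b_{j+1}$. The largest gap is positive because $\tau_0<0<\tau_n$. This gives (1.4a), and also $b_j=o(e^t)$.

For $i<n$ the derivative of row $i$ is row $i+1$. So (1.4b) for $i\ne j,n$ follows from the uniqueness of the largest gap. For $i=n$ it follows from $b_k\ll b_n$.

The series $\sum\psi_0\cdots\psi_{n-1}$ converges exactly when $\sum_t\psi_j(e^t)/b_j$ does. In the convergence case take $c,c'$ large and $v_t=e\psi_j(e^t)/b_j$. Every solution of (1.3) with $e^t\le\|\mathbf q\|<e^{t+1}$ then solves (1.5), and we apply (C).

In the divergence case take $c$ small and $c'\le c$. The solutions supplied by (D) have $c''e^t\le\|\mathbf q\|\le e^t$, where $c''>0$ does not depend on $c'$. In this range $\psi_i(\|\mathbf q\|)\gg\psi_i(e^t)$ for all $i$. If $c'$ is small enough and $v_t=\min\big(1,c'\psi_j(e^t)/b_j\big)$, these solutions satisfy (1.3). ∎

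**5.3.** Here is why negative powers are excluded in Theorem 1.1. Let $2\le d<n$ and $m=n-d$, and consider
$$\mathbf f(x)=(x_1,x_1^2,\dots,x_1^{m+1},x_2,\dots,x_d).$$
For small $\eta>0$ take $\psi_0(h)=h^{-m+3\eta/2}$ and $\psi_1(h)=h^{-\eta}$. Then (1.2) converges.

By Minkowski's theorem on linear forms, for every large $T$ there is a nonzero integer polynomial $P$ of degree at most $m+1$ and height $\ll T$ with
$$|P(x_1)|\le T^{-m+5\eta/4},\qquad|P'(x_1)|\le T^{-5\eta/4}.$$
For transcendental $x_1$ these polynomials give infinitely many solutions of (1.1).

**5.4.** Conics must be excluded in both halves of Theorem 1.3.

On the parabola $(x,x^2)$ take $\psi_0(h)=1/(h\log^2h)$ and $\psi_1(h)=1/\log h$ for large $h$. The series converges. By Khintchine's theorem, for almost every $x$ and every $c>0$ the inequality $|qx-p|<c/(q\log q)$ has infinitely many solutions. For small $c$ the polynomials $(qx-p)^2$ then satisfy (1.1).

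On the circle $\mathbf f(x)=\sqrt3(\cos x,\sin x)$ we have
$$3(q_1^2+q_2^2)-p^2=F_{\mathbf a}^2-2pF_{\mathbf a}+(F_{\mathbf a}')^2.$$
For nonzero integer $\mathbf a$ the left side is a nonzero integer. Take $\psi_0(h)=1/(20h)$ and $\psi_1=1/2$. A solution of (1.1) would have $|p|\le3\|\mathbf q\|$, so the right side would be less than $1$ in absolute value. Thus there are no solutions, although the series diverges.

**5.5.** When the largest gap in Theorem 1.2 is attained twice, two coordinates of $\mathbf y$ move at comparable speeds and Lemma 3.1 fails. Treating $\gamma=(n+1)/3$ for $n\ge3$ by the method of §4 would require an analogue of Theorem 4.1 in $SL_{n+1}(\mathbb R)/SL_{n+1}(\mathbb Z)$. It would also be of interest to find the correct series for $d\ge2$ and decreasing $\psi_1$. By §5.3, it is not always (1.2).
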